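# Casimir Energies on Tori of Any Dimension: Moduli Stability and a Discretuum of de Sitter Vacua

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies the Casimir effect as a means of fixing the size and shape of $n$ toroidal extra dimensions and of leaving a small positive vacuum energy. In section one we review earlier work. In section two we write the one-loop energy, with Lorentz violating couplings allowed, as a lattice sum. In section three we prove for every $n$ that gravity, a bulk cosmological constant and massive fermions can confine all $n(n+1)/2$ moduli at a de Sitter minimum if and only if the fermions outweigh the graviton. In section four we derive a sum rule for the moduli masses and give explicit vacua, in every dimension, in which all moduli are massive. In section five we show that for large $n$ a single Dirac fermion produces at least $n^{n^2/9}$ such vacua whose energy density is less than $n^{-n/9}$ times the bulk constant. This holds for every value of that constant in a window of relative width of order $n^{-2}$. Finally, in section six, we discuss the limits of these results.

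## 1. Introduction

The zero-point energy of a bulk field depends on the geometry of the compact space, and so it can hold extra dimensions in place. Obousy [1] examined this idea for one extra dimension. He found that a Lorentz violating coupling $\alpha$ multiplies the Casimir energy of a massless scalar by $(1+\alpha^2)^2$, and he located minima from plots for several field contents. His de Sitter example used two exotic fields besides the Standard Model, with masses that must be tuned to make the vacuum energy small. Stability with two extra dimensions was left open.

Here we treat a flat torus of any dimension, and we include the graviton loop and a bulk cosmological constant. We replace the study of individual spectra by a criterion, we stabilize the shape as well as the volume, and we show that the torus itself can carry out most of the tuning of the vacuum energy.

### 1.1 Background

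The circle is well understood. Appelquist and Chodos [2] found that graviton loops shrink it, and Rubin and Roth [3] that massive fermions can halt the collapse. Minkowski and de Sitter minima were obtained in [4, 5, 6], and recently in [7]. The Lorentz violating coupling is due to Carroll and Tam [8] and was applied to stabilization in [1, 9]. The existence of a minimum for $n=1$ is therefore not new.

For $n\ge2$ the difficulty is the shape. Minima on $T^2$ were found for particular spectra in [10, 11], and the Standard Model on $T^3$ was studied numerically in [12]. The recent results for general tori are negative. Aparici, Basile, Valeixo Bento and Montero [13] proved that toroidal AdS vacua of supergravity supported by flux and massless Casimir energy always have a tachyon. Zhang [14] showed that a negative massless Casimir energy has no shape minimum. Both use a Laplace equation on moduli space, and the sum rule of Section 4.1 is its counterpart for massive fields. We know of no earlier result that stabilizes the shape by Casimir energy for general $n$.

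A finely spaced set of vacuum energies, or discretuum, is the idea of Bousso and Polchinski [15]. It has been obtained from fluxes [15, 16] and from topological and Wilson line data [17]. Ours consists of local minima in the space of flat metrics on a single manifold.

We borrow three ideas from lattice theory. The Casimir sum resembles the Lennard-Jones lattice energies studied in [18]. Isotropy of fourth moments is used as in the work of Coulangeon and of Coulangeon and Schürmann [19]. Enlarging a root lattice by a random vector of prime order, without adding minimal vectors, is the device by which Moshchevitin [20] counted extreme lattices. In Section 5 we must also control the full energy sum and its value.

## 2. Casimir Energy on a Torus

In this section we compute the potential for the moduli and collect the identities needed later.

### 2.1 Fields with Lorentz Violating Couplings

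Let $D=4+n$ and $\nu=D/2$. The compact space is $\mathbb R^n/L$ for a lattice $L$, and all fields are periodic. There are finitely many species. Species $i$ has $d_i$ degrees of freedom, a sign $\eta_i=+1$ for bosons or $-1$ for fermions, and dispersion relation

$$\omega^2=\mathbf p^2+c_i^2k^2+m_i^2,\qquad k\in2\pi L^*.$$

The scalar of [1] has $c^2=1+\alpha^2$. As in [1], we treat the Lorentz violating vectors as a background. Ordinary fields have $c_i=1$, and the graviton is massless with $d=D(D-3)/2$.

The energy of species $i$ per unit three-volume is

$$-\frac{\eta_id_i}{2}\int_0^\infty\frac{dt}{t}\,(4\pi t)^{-2}\sum_ke^{-t(c_i^2k^2+m_i^2)}.$$

Rescaling $t\to t/c_i^2$ shows that the field acts as an ordinary one with weight and mass

$$w_i=d_ic_i^4,\qquad \mu_i=m_i/c_i.$$

We now use the Poisson formula $\sum_ke^{-tk^2}=\operatorname{vol}(L)(4\pi t)^{-n/2}\sum_{v\in L}e^{-|v|^2/4t}$. The term $v=0$ renormalizes the bulk cosmological constant $\Lambda$. The remaining bulk energy density is

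$$\rho(L)=\sum_{v\in L\setminus0}\varphi(|v|^2),\qquad \varphi=-\sum_i\eta_iw_if_{\mu_i},\tag{1}$$

where

$$f_\mu(r^2)=\frac12\int_0^\infty\frac{dt}{t}(4\pi t)^{-\nu}e^{-\mu^2t-r^2/4t}=\Big(\frac{\mu}{2\pi r}\Big)^\nu K_\nu(\mu r).$$

For a massless scalar on a circle of length $2R$, this gives $2R\rho=-3(1+\alpha^2)^2\zeta(5)/64\pi^2R^4$, in agreement with [1].

It is convenient to define

$$G_s(z)=\frac1{\Gamma(s)}\int_0^\infty a^{s-1}e^{-a-z/a}\,da .$$

Differentiating under the integral and substituting $a=q/4t$ gives

$$(-1)^jf_\mu^{(j)}(q)=\frac{\Gamma(\nu+j)}{2\pi^\nu}\,q^{-\nu-j}\,G_{\nu+j}(\mu^2q/4).\tag{2}$$

The function $G_s$ decreases from $1$ to $0$, with $G_s'=-G_{s-1}/(s-1)$. Integration by parts and Jensen's inequality give, for $s>1$,

$$G_{s+1}=G_s+\frac{z\,G_{s-1}}{s(s-1)},\qquad G_{s+1}(z)\ge e^{-z/s}.\tag{3}$$

### 2.2 The Effective Potential

In the four-dimensional Einstein frame the potential is, up to a positive constant,

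$$V(L)=\frac{\Lambda+\rho(L)}{\operatorname{vol}(L)}.\tag{4}$$

By a *vacuum* we mean a point that minimizes $V$ over a compact region of moduli space, with $V$ strictly larger on the boundary of that region. Every modulus is then confined by a barrier. A vacuum is *de Sitter* if $V>0$. It is *strict* if the Hessian is positive definite, so that every modulus is massive.

## 3. Moduli Stability

We now ask which spectra admit a vacuum. The answer depends on the counting function

$$N(s)=\sum_{\mu_i\le s}\eta_iw_i .$$

### 3.1 Spectra Dominated by Bosons

Suppose that $N(s)\ge0$ for all $s$ and that $N$ is not identically zero. Writing $f_\mu=-\int_\mu^\infty\partial_sf_s\,ds$, we find

$$\varphi(r^2)=-\int_0^\infty N(s)\Big(\frac s{2\pi}\Big)^\nu r^{1-\nu}K_{\nu-1}(sr)\,ds.$$

Since $K_{\nu-1}(x)=\int_0^\infty e^{-x\cosh\theta}\cosh((\nu-1)\theta)\,d\theta$, the factor $r^{1-\nu}K_{\nu-1}(sr)$ is positive, decreasing and strictly convex in $r$.

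Rescale a fixed lattice, and let $y$ be its volume. Each length is proportional to $y^{1/n}$, which is concave in $y$. Hence $\rho''(y)<0$. At a critical point of (4) we have

$$V''(y)=\rho''(y)/y,\tag{5}$$

which is negative. There is no local minimum.

### 3.2 Spectra with a Surplus of Fermions

Suppose instead that $N(0)>0>N(\infty)$. By (2), $q^\nu\varphi(q)$ is bounded, has a positive limit as $q\to0$, and has a negative limit as $q\to\infty$. Thus $\varphi$ is repulsive at short distance and attractive at long distance. We show that $\rho$ attains its infimum. The constants $C_j>0$ depend on $n$ and the spectrum.

If all nonzero vectors of $L$ have length at least $\ell$, where $\ell\le1$, then a ball of radius $r\ge1$ holds at most $(3r/\ell)^n$ lattice points. Since $D=n+4$,

$$\sum_{|v|\ge R}|\varphi(|v|^2)|\le C_1\ell^{-n}R^{-4}\qquad(R\ge1).\tag{6}$$

We also have $\varphi(r^2)\ge-C_2(1+r)^{-D}$ for all $r$. Therefore, when the shortest vector has small length $\ell$,

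$$\rho(L)\ge C_3\ell^{-D}-C_4\ell^{-n}.$$

It follows that $\rho$ is bounded below and tends to $+\infty$ as a cycle shrinks. Write $\inf\rho=-\Lambda_0$. Widely spaced lattices have $\rho<0$, so $\Lambda_0>0$.

Take a minimizing sequence. Its nonzero vectors stay away from zero. By the Mahler–Chabauty compactness theorem [21], a subsequence converges on bounded sets to a discrete subgroup $L_\infty$, and it converges in moduli space if $L_\infty$ has full rank. By (6), $\rho(L_\infty)=-\Lambda_0$.

If $L_\infty$ had rank less than $n$, we could add a cubic lattice of large spacing in the orthogonal complement. Every added vector would lie where $\varphi<0$, giving $\rho<-\Lambda_0$, which is impossible. So the minimizers form a nonempty compact set.

Let $\mathcal K$ be a compact neighborhood of this set. On $\partial\mathcal K$ we have $\Lambda_0+\rho\ge\varepsilon$ for some $\varepsilon>0$. For $\Lambda>\Lambda_0$,

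$$0<\min_{\mathcal K}V\le\frac{\Lambda-\Lambda_0}{\min_{\mathcal K}\operatorname{vol}},\qquad \min_{\partial\mathcal K}V\ge\frac{\varepsilon}{\max_{\mathcal K}\operatorname{vol}}.$$

When $\Lambda-\Lambda_0$ is small, the first minimum lies below the second. We have obtained our first result.

**Theorem 1.** *Let $n\ge1$.*

*(a) If $N(0)>0>N(\infty)$, there is a de Sitter vacuum for every $\Lambda$ in some interval $(\Lambda_0,\Lambda_0+\delta)$. Its energy tends to zero as $\Lambda\to\Lambda_0$.*

*(b) If $N\ge0$ and $N\not\equiv0$, then $V$ has no local minimum for any $\Lambda$.*

*In particular, gravity coupled to massive fermions has a de Sitter vacuum on $T^n$ for some $\Lambda$ if and only if*

$$\sum_{\rm fermions}d_ic_i^4>\frac{D(D-3)}2 .$$

### 3.3 Gravity and Dirac Fermions

A Dirac fermion has $d=2^{\lfloor D/2\rfloor}$. Without Lorentz violation, two massive Dirac fermions therefore suffice in every dimension. One suffices exactly when $D=12$ or $D\ge14$. In five dimensions, one Lorentz violating Dirac fermion suffices exactly when $c^4>5/4$. These models have no scalar moduli other than those of the metric.

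## 4. Moduli Masses

Theorem 1 does not locate the vacuum or show that it is strict. In this section we do both for a large class of models.

### 4.1 A Sum Rule

At a critical point, write the internal metric as $1+h$ with $h$ symmetric, and let $\|h\|^2=\operatorname{tr}h^2$. Put $\lambda=\Lambda+\rho$, evaluated at that point. The Friedmann equation reads $\lambda=3M^{D-2}H^2$, where $M$ is the reduced bulk Planck mass.

The function $\Lambda+\rho-\lambda\det(1+h)^{1/2}$ vanishes to first order. The Hessian of $V$ is therefore proportional to its Hessian,

$$\mathcal H(h)=\sum_v\varphi''(|v|^2)(v^Thv)^2+\lambda\Big[\tfrac12\operatorname{tr}h^2-\tfrac14(\operatorname{tr}h)^2\Big].\tag{7}$$

The Einstein action supplies the kinetic term $-\frac18M_4^2[\operatorname{tr}(\partial h)^2+\frac12(\operatorname{tr}\partial h)^2]$, with $M_4^2=M^{D-2}\operatorname{vol}(L)$; see, for example, [13]. The diagonal entry of the mass matrix along $h$ is then

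$$m^2(h)=\frac{4\,\mathcal H(h)}{M^{D-2}\,[\operatorname{tr}h^2+\frac12(\operatorname{tr}h)^2]}.$$

Let $S=\sum_v|v|^4\varphi''(|v|^2)$. For the radion, $h=1$, we obtain

$$m^2_{\rm rad}=\frac{8S}{n(n+2)M^{D-2}}-\frac{6(n-2)}{n+2}H^2.$$

For $n\ge2$, take an orthonormal basis of the $(n-1)(n+2)/2$ traceless matrices. Summing $(v^Thv)^2$ over this basis gives $(1-1/n)|v|^4$. The mean shape mass is thus

$$\overline{m^2_{\rm shape}}=\frac{8S}{n(n+2)M^{D-2}}+6H^2 .$$

The spectrum drops out of the difference:

$$\overline{m^2_{\rm shape}}=m^2_{\rm rad}+\frac{12n}{n+2}H^2.\tag{8}$$

### 4.2 The Hexagonal, $D_4$ and Exceptional Tori

Let $N(0)>0>N(\infty)$, and fix the shape of the lattice. As a function of the volume $y$, $\rho$ is analytic, diverges to $+\infty$ at $0$, and approaches zero from below at infinity. It has a negative minimum at some $y_0$. By analyticity, $\rho'>0$ and $\rho''>0$ just to the right of $y_0$.

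For such $y$, set $\Lambda=y\rho'-\rho$, which increases with $y$. Then $y$ is a critical point along the ray, and $V=\rho'>0$. By (5), $m^2_{\rm rad}>0$.

Now choose the shape $A_2$, $D_4$, $E_6$, $E_7$ or $E_8$. These lattices are preserved by the Weyl groups of types $A_2$, $F_4$, $E_6$, $E_7$ and $E_8$, respectively. The polynomial invariants of each group have one generator of degree two and none of degree one or four [22].

Hence $\sum\varphi'\,vv^T$ is a multiple of the identity, so the point is critical in all directions. The tensor $\sum\varphi''\,v^{\otimes4}$ is also isotropic, so

$$\sum_v\varphi''(|v|^2)(v^Thv)^2=\frac{S\,[(\operatorname{tr}h)^2+2\operatorname{tr}h^2]}{n(n+2)}.$$

The radion does not mix with the shape moduli, and the shape moduli share one mass. By (8) that mass exceeds the radion mass.

**Theorem 2.** *The sum rule (8) holds at every critical point, for every spectrum. If $N(0)>0>N(\infty)$, then the circle and the $A_2$, $D_4$, $E_6$, $E_7$ and $E_8$ tori are strict de Sitter vacua for $\Lambda$ in an interval. On these tori every shape modulus has mass squared $m^2_{\rm rad}+12nH^2/(n+2)$.*

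### 4.3 The $D_n$ Tori

For general $n\ge3$ we use the lattice $D_n$ of integer vectors with even coordinate sum. Its shortest vectors are the $2n(n-1)$ roots $\pm e_i\pm e_j$. Direct expansion gives

$$\sum_{\rm roots}\Big(\frac{v^Thv}2\Big)^2=(n-2)\sum_ih_{ii}^2+(\operatorname{tr}h)^2+2\sum_{i\ne j}h_{ij}^2.\tag{9}$$

This is at least $\|h\|^2$ for $n\ge3$, and at least $2\|h\|^2$ for $n\ge4$. Let $\tau_n$ be the sum of $(|v|^2/2)^{-\nu}$ over the other nonzero vectors of $D_n$.

Suppose the bosons are massless and the fermions have a common $\mu>0$. Let $\kappa$ be the ratio of total fermionic to total bosonic weight, and assume

$$\log\kappa\ge(\nu+4)\,\tau_n(1+\tau_n).\tag{10}$$

Minimize $\rho$ over rescalings of $D_n$. Invariance under signed permutations makes this point critical in all directions. Let $q_0$ be the squared length of the roots there, and put $z=\mu^2q_0/4$ and $t_v=|v|^2/q_0$. By (2), stationarity reads

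$$\sum_vt_v^{-\nu}\,[\kappa G_{\nu+1}(zt_v)-1]=0.$$

The bracket decreases with $t_v$ and is at least $-1$. Therefore $1\le\kappa G_{\nu+1}(z)\le1+\tau_n$. From (3) and (10),

$$z\ge\nu(\log\kappa-\tau_n)>(\nu+1)^2\tau_n(1+\tau_n).$$

Put $r=G_{\nu+2}(z)/G_{\nu+1}(z)$. The Cauchy–Schwarz inequality gives $G_\nu/G_{\nu+1}\ge\nu/((\nu+1)r)$. The recurrence (3) then gives $r(r-1)\ge z/(\nu+1)^2$. Hence $r>1+\tau_n$, and so $\kappa G_{\nu+2}(z)-1>\tau_n$.

Up to a positive factor, the Hessian of $\rho$ is

$$\sum_vt_v^{-\nu}[\kappa G_{\nu+2}(zt_v)-1]\Big(\frac{v^Thv}{|v|^2}\Big)^2\ge[\kappa G_{\nu+2}(z)-1-\tau_n]\,\|h\|^2,$$

where we used (9). This is positive for $h\ne0$. Choosing $\Lambda=-\rho$ gives a strict Minkowski vacuum. By the implicit function theorem it persists, with the same symmetry and with $V>0$, when $\Lambda$ is raised slightly.

**Theorem 3.** *For every $n\ge3$, a spectrum of this form satisfying (10) has a strict de Sitter vacuum of shape $D_n$ for $\Lambda$ in an interval.*

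Thus in every dimension one fermion with large enough $c$ makes all moduli massive. The estimates of Section 5.4, with $k=0$, show that $\tau_n$ is exponentially small in $n$. For large $n$, condition (10) therefore holds for any number of ordinary equal-mass fermions that outweigh the graviton.

## 5. A Single Dirac Fermion and the Small Vacuum Energy

So far, a small vacuum energy has required an equally accurate choice of $\Lambda$. We now show that in high dimension the choice of vacuum can supply this accuracy.

The only fields are the graviton and one Dirac fermion of mass $m$, with no Lorentz violation. Thus $\log\kappa=\nu\log2-O(\log\nu)$. Throughout this section $n$ is sufficiently large, and $C$ denotes an absolute constant that may change from line to line.

### 5.1 The Potential Well

Define $z$ by $\kappa G_{\nu+1}(z)=1$, and measure squared lengths in units of $4z/m^2$. With a suitable unit of energy density, proportional to $m^D$, equation (2) becomes

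$$(-1)^j\varphi^{(j)}(q)=\frac{\Gamma(\nu+j)}{\Gamma(\nu)}\,q^{-\nu-j}W_j(q),\qquad W_j(q)=\kappa G_{\nu+j}(zq)-1.$$

By (3), $z\ge\nu\log\kappa\ge\nu^2/2$. The inequality $a/2+z/a\ge\sqrt{2z}$ gives $G_{\nu+1}(z)\le2^{\nu+1}e^{-\sqrt{2z}}$. So $\sqrt{2z}\le(2\nu+1)\log2$, and $z\le\nu^2$.

The recurrence shows that $G_s$ increases with $s$. It then gives $G_{s+1}(z)\le3G_s(z)$ for $s=\nu$ and $s=\nu-1$. Hence $\frac13\le\kappa G_\nu(z)\le1$ and $\kappa G_{\nu-1}(z)\ge\frac19$. Using the recurrence once more,

$$W_0(1)=-\frac{z\kappa G_{\nu-1}(z)}{\nu(\nu-1)}\le-\frac1{18},\qquad \frac17\le W_2(1)=\frac{z\kappa G_\nu(z)}{\nu(\nu+1)}\le1.$$

Each $W_j$ is decreasing and at least $-1$. For $q\ge1$ we also have $W_2'(q)=-z\kappa G_{\nu+1}(zq)/(\nu+1)\ge-\nu$. It follows that

$$\varphi'(1)=0,\qquad \varphi''(q)\ge\frac{\nu^2}{16}\quad\text{for }|q-1|\le\frac1{14\nu},\tag{11}$$

and that for $q\ge1$,

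$$-q^{-\nu}\le\varphi\le-\frac{q^{-\nu}}{18},\qquad|\varphi'|\le\nu q^{-\nu-1},\qquad|\varphi''|\le\nu(\nu+1)q^{-\nu-2}.\tag{12}$$

### 5.2 Trapping the Moduli

Consider a family of nonzero vectors that contains the roots of $D_n$. Give it the metric $(1+h)/2$, with $h$ in the ball $\mathcal B=\{\|h\|\le1/(14\nu)\}$. Define

$$\rho(h)=\sum_v\varphi\big(\tfrac12v^T(1+h)v\big),\qquad E=\min_{\mathcal B}\rho,\qquad\tau=\sum_{\text{non-roots}}(|v|^2/2)^{-\nu},$$

and put $E_0=2n(n-1)\varphi(1)$. Assume that $\tau\le10^{-4}$.

By (9) and (11), the contribution of the roots has its minimum $E_0$ at $h=0$, and its Hessian is at least $\nu^2/8$ on $\mathcal B$. On $\partial\mathcal B$ it exceeds $E_0$ by at least $1/3136$.

Every other vector has $|v|^2/2\ge1+9/\nu$. Its squared length therefore exceeds $1+8/\nu$ throughout $\mathcal B$, and (12) applies. These vectors contribute at most $1.1\tau$ to $|\rho|$ and at most $2\nu^2\tau$ to the norm of the Hessian. Consequently

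$$E_0-1.1\tau\le E\le E_0-\tau/18.\tag{13}$$

Moreover, $\rho\ge E+2\cdot10^{-4}$ on $\partial\mathcal B$, and the Hessian of $\rho$ is at least $\nu^2/9$ on $\mathcal B$.

Suppose that the family consists of the nonzero vectors of a lattice, and that $\varepsilon=\Lambda+E$ lies in $(0,10^{-5}]$. Normalize $V=(\Lambda+\rho)/\Delta$, where $\Delta=\det(1+h)^{1/2}$ lies in $[\frac12,2]$ on $\mathcal B$. Then $0<\min V\le2\varepsilon$, while $V\ge10^{-4}$ on the boundary. The minimum is therefore interior.

At the minimum, the Hessian of $V$ is $(\operatorname{Hess}\rho-V\operatorname{Hess}\Delta)/\Delta$. It is positive because $\operatorname{Hess}\Delta=O(n)$. We conclude:

**Lemma 1.** *If a lattice containing $D_n$ has $\tau\le10^{-4}$ and $0<\Lambda+E\le10^{-5}$, there is a strict de Sitter vacuum in $\mathcal B$ with $\Lambda+\rho\le4(\Lambda+E)$. The roots are its $2n(n-1)$ shortest nonzero vectors.*

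### 5.3 Choosing the Lattice

We will adjoin to $D_n$ one vector $u=(t,u')$, slightly longer than a root. The coordinate $t$ will scan the energy. The other coordinates must keep the large multiples of $u$ far from $\mathbb Z^n$.

Choose a prime $p$ with $n^{n/8}\le p\le2n^{n/8}$, and set

$$P=\lfloor2.42\,p/\sqrt n\rfloor,\qquad k_0=\lfloor\sqrt n/10\rfloor,\qquad\beta=n^{-1/4}.$$

Let $u'=(a_2,\dots,a_n)/p$, with the $a_i$ independent and uniform in $\{1,\dots,P\}$. Call $u'$ *good* if

$$1.93\le|u'|^2\le1.97,\qquad\operatorname{dist}(ku',\mathbb Z^{n-1})^2\ge\frac{\sqrt n}5\quad\text{for all }k_0<k<\frac p2.\tag{14}$$

The mean of $|u'|^2$ tends to $2.42^2/3\approx1.952$, and its variance is $O(1/n)$. So the first condition holds with probability tending to one.

For the second, fix $k$ and put $\theta=k/p$. Then $\theta\le\frac12$ and $\theta P\ge0.24$. Let $\pi_k$ be the fraction of $a\in\{1,\dots,P\}$ for which $a\theta$ lies within $\beta$ of an integer. We bound $\pi_k$ in two ways.

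First, let $b=\lceil3\beta/\theta\rceil$. Then $2\beta<b\theta\le\frac12$, so $a$ and $a+b$ cannot both be counted. Since $b=o(P)$, we get $\pi_k\le(P+b)/2P\le0.6$.

Second, Dirichlet's approximation theorem gives coprime integers $r,s$ with $1\le s\le P$ and $|s\theta-r|\le1/P$. For $s$ consecutive values of $a$, the points $a\theta$ lie within $1/s$ of $s$ equally spaced points modulo one. At most $2\beta s+3$ of them are counted. Thus $\pi_k\le4\beta+6/s$, which is at most $10\beta$ if $s\ge1/\beta$.

If instead $s<1/\beta$, then $sk$ is congruent modulo $p$ to an integer of absolute value at most $p/P\le\sqrt n$. Since $p$ is prime, this happens for at most $n^{1/4}(2\sqrt n+1)\le n$ values of $k$.

The distance condition holds at $k$ if at least a quarter of the coordinates of $ku'$ are farther than $\beta$ from an integer. For the exceptional $k$ we use $\pi_k\le0.6$ and Hoeffding's inequality. For the others we use a union bound over sets of coordinates. The total probability of failure is at most

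$$n\,e^{-2(0.15)^2(n-1)}+p\,2^n(10\beta)^{3(n-1)/4},$$

which tends to zero. Hence at least $P^{n-1}/2$ choices of $u'$ are good.

### 5.4 The Lattice Sums

Fix a good $u'$, and let $t\in[0,0.3]$ be real with $|u|^2\ge2$. Consider the family

$$v=ku+x,\qquad|k|<p/2,\quad x\in D_n,\quad(k,x)\ne(0,0).\tag{15}$$

Call $v$ *far* if $|v|^2\ge\sqrt n/5$, and *near* otherwise.

Comparison with unit cubes shows that a ball of radius $R$ holds at most $C^n\max(1,R/\sqrt n)^n$ points of any translate of $\mathbb Z^n$. Summing over dyadic shells, we find that for each $k$,

$$\sum_{\rm far}(|v|^2/2)^{-\nu}\le C^nn^{-n/4}.$$

By (14), a near vector has $|k|\le k_0$. Every coordinate of $ku'$ then has absolute value at most $0.242$. Writing $x=(x_1,x')$, we obtain

$$|ku'+x'|^2\ge k^2|u'|^2+\tfrac12|x'|^2.$$

Thus $|x'|^2\le\sqrt n$, which leaves at most $(2n)^{\sqrt n}$ choices of $x'$. There are polynomially many choices of $k$ and $x_1$, so the number of near vectors is $e^{o(n)}$.

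Apart from the roots and $\pm u$, each near vector has $|v|^2\ge2.4$:

- For $k=0$ we have $|v|^2\ge4$.
- For $|k|\ge2$ we have $|v|^2\ge4\cdot1.93$.
- For $|k|=1$, all coordinates of $u$ lie in $[0,0.3]$, so $|v|^2\ge|u|^2+0.4|x|^2$.

These vectors contribute at most $e^{o(n)}(1.2)^{-\nu}$. Since $p^2n^{-n/4}\le4$, we obtain, uniformly in $t$ and $u'$,

$$\tau=2(|u|^2/2)^{-\nu}+o(1),\qquad\sum_v|k|\,(|v|^2/2)^{-\nu}\le C^n.\tag{16}$$

### 5.5 Scanning and Counting the Vacua

Define $t_0\in(0,0.3)$ by $2(|u|^2/2)^{-\nu}=9\cdot10^{-5}$. It exists because $|u'|^2\le1.97$, while $|u|^2\ge2.02$ at $t=0.3$. On $[t_0,0.3]$ we have $\tau\le10^{-4}$. Writing $E(t)$ for the minimum energy of the family (15), equations (13) and (16) give

$$E(t_0)\le E_0-5\cdot10^{-6},\qquad E(0.3)\ge E_0-o(1).$$

Since $\partial_tv=ke_1$, the bound on $\varphi'$ in (12) and the second sum in (16) give $|\partial_t\rho(h)|\le C^n$ on $\mathcal B$. So $E(t)$ is Lipschitz with constant $C^n$.

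Now take any $\Lambda$ in the window

$$I_n=[-E_0+10^{-6},\;-E_0+4\cdot10^{-6}].$$

This window does not depend on $u'$. By (12), $1\le\Lambda\le2n^2$, so its relative width is at least $10^{-6}n^{-2}$. The function $\Lambda+E(t)$ passes from at most $-10^{-6}$ at $t_0$ to at least $10^{-6}-o(1)$ at $0.3$.

Restrict $t$ to the values $a_1/p$ for which $a_1+\dots+a_n$ is even. These are spaced by $2/p$. For such $t$ we have $pu\in D_n$, so (15) lists each nonzero vector of the lattice $D_n+\mathbb Zu$ once. At the first such $t\ge t_0$ where $\Lambda+E(t)$ is positive,

$$0<\Lambda+E(t)\le C^nn^{-n/8}.$$

Lemma 1 now supplies a strict de Sitter vacuum for every good $u'$.

It remains to count the distinct tori. An isometry between two of these vacua preserves the shortest vectors, so it induces a linear map that permutes the roots. There are at most $(2n^2)^n$ such maps. Each lattice arises from at most $p$ values of $u'$, because the coset $u+D_n$ determines $u'$. The number of distinct vacua is therefore at least

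$$\frac{P^{n-1}}{2p\,(2n^2)^n}=n^{(1/8-o(1))n^2}.$$

This gives our final result.

**Theorem 4.** *Consider gravity with one Dirac fermion of mass $m$ on $T^n$, with $n$ sufficiently large. There is an interval of values of $\Lambda/m^D$, of relative width at least $10^{-6}n^{-2}$, with the following property. For every $\Lambda$ in it, there are at least $n^{n^2/9}$ pairwise non-isometric strict de Sitter vacua satisfying*

$$0<\frac{\Lambda+\rho}{\Lambda}<n^{-n/9}.$$

## 6. Discussion

We have found when gravity and massive fermions can stabilize a torus of any dimension. The Lorentz violating coupling enters the criterion only through the weight $d\,c^4$, so one field can do the work of many. For $n=1,2,4,6,7,8$, any fermionic surplus gives an explicit de Sitter vacuum with all moduli massive. In high dimension, a choice of $\Lambda$ accurate to order $n^{-2}$ yields vacua in which it is cancelled to a part in $n^{n/9}$, with no fluxes or branes.

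The theorems concern the one-loop potential (4). For fixed $n$, every vacuum belongs to a family obtained by multiplying the masses by $\sigma$, the constant $\Lambda$ by $\sigma^D$, and lengths by $1/\sigma$. The Kaluza–Klein masses then scale as $\sigma$, while $H$ and the moduli masses scale as $\sigma^{D/2}$. By the usual power counting, curvature and higher-loop corrections become negligible as $\sigma\to0$. This last statement is not part of the proofs.

Several questions remain open. For a small fermionic surplus in dimensions not covered by Theorem 2, we have not excluded a degenerate minimum inside the barrier of Theorem 1. Theorem 4 is asymptotic, with constants we have not optimized, and it says nothing about $n=6$ or $7$. It also does not explain why $\Lambda$ should be of order $m^D$. We have not treated warping, branes, the dynamics of the Lorentz violating vectors, or tunneling. Finally, the bulk masses and $\Lambda$ are free parameters here, so our results do not settle the question of Casimir de Sitter vacua in M-theory [23, 24].
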